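# A short proof of the convergence rate of kinetic simulated annealing

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Tan and Wu proved a polynomial convergence rate for simulated annealing driven by the kinetic Langevin diffusion, and for a time discretization of it. We give one short proof of both results. It uses no modified entropy, no logarithmic Sobolev inequality and no regularity theory for the law of the process. The energy-barrier estimate it needs is proved in full. The proof also requires fewer hypotheses and gives the exact exponent.

## 1. The result

Let $U\in C^\infty(\mathbb R^d)$ satisfy $\min U=0$ and
$$
|\nabla U(x)-\nabla U(x')|\le L|x-x'|,\qquad x\cdot\nabla U(x)\ge r|x|^2-m, \tag{1}
$$
where $L,r,m>0$. We may assume $r\le1$. The *critical depth* of $U$ is
$$
E_*=\sup_{x,\,x_*}\ \inf_{\gamma}\ \Big(\max_{[0,1]}U\circ\gamma-U(x)\Big)\ \ge 0 .
$$
Here $x$ ranges over all local minimizers, $x_*$ over global minimizers, and $\gamma$ over continuous paths from $x$ to $x_*$.

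Let $(\varepsilon_t)_{t\ge0}$ be positive, continuous and non-increasing, with
$$
\varepsilon_t=E/\log t\quad\text{for large }t,\qquad E>E_* .
$$
Let $W$ be a $d$-dimensional Brownian motion for a filtration $(\mathcal F_t)$. We study the adapted process $Z=(X,Y)$ given by
$$
dX_t=Y_t\,dt,\qquad dY_t=-\big(\nabla U(X_{\eta(t)})+Y_t\big)\,dt+\sqrt{2\varepsilon_{\eta(t)}}\,dW_t, \tag{2}
$$
where $Z_0$ has finite moments of all orders. As in [HTW], the friction is normalized to $1$. There are two cases.

* **The diffusion:** $\eta(t)=t$.
* **The scheme:** $\eta(t)=T_k$ on $[T_k,T_{k+1})$, where $0=T_0<T_1<\cdots$ and $T_k\to\infty$. We assume $T_{k+1}-T_k=O(T_k^{-a})$ for some $a>E_*/(2E)$.

**Theorem.** *In both cases, for every $\delta>0$,*
$$
\mathbb P\big(U(X_t)>\delta\big)=t^{-\delta/E+o(1)}\qquad(t\to\infty).
$$

### Previous results

He, Tan and Wu [HTW, Theorems 2.5 and 2.7 of the arXiv version] proved that for all $\delta,\alpha>0$,
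$$
\mathbb P\big(U(X_t)>\delta\big)\le C\,t^{-\min\left\{\frac\delta E,\ \frac12\left(1-\frac{E_*}E\right)\right\}+\alpha}. \tag{3}
$$
Their result covers the diffusion, and the scheme with $a=1/2$ at the times $t=T_k$. They assume in addition that:

* $U$ has finitely many local minimizers, all non-degenerate and not all global;
* all derivatives of $U$ have at most polynomial growth;
* $Z_0$ has a smooth density with finite Fisher information;
* for the scheme, $\nabla^2U$ is Lipschitz.

Since $1/2>E_*/(2E)$, our theorem implies both of their theorems. Bounded times are absorbed into $C$. (As $t\downarrow 0$, (3) is to be read with a non-positive exponent, and is then trivial.)

The proof in [HTW] differentiates a distorted relative entropy along the Fokker–Planck equation, following Monmarché [Mo]. It imports a low-temperature logarithmic Sobolev inequality based on Menz and Schlichting [MS]. The scheme requires a second, longer computation with derivatives of conditional densities.

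To my knowledge, (3) is the best previous bound for (2), and no simpler proof of it has appeared. The closest other results are the following.

* Journel and Monmarché [JM] prove convergence of the diffusion for more general potentials, using hypocoercive Sobolev estimates. They obtain no rate on $\mathbb R^d$.
* Wang and Zhu [WZ1] obtain the exponent in (3) for third-order Langevin dynamics and its discretizations. They also use a distorted entropy, and they assume the logarithmic Sobolev inequality.
* For *overdamped* annealing, large deviation asymptotics go back to Márquez [Ma]. Wang and Zhu [WZ2] obtain the exponent $\delta/E$ for the overdamped diffusion and an implicit scheme, under a hypothesis on relaxation within the global wells.

### What is new

The main contribution is the proof. We look only at the last $t^b$ units of time, where $E_*/E<b<\min(1,2a)$, and evolve the bounded function $\mathbf 1_{\{U>\delta\}}$ backwards. The law of total variance shows that it becomes nearly constant. A telescoping sum accounts for the cooling, and one change of measure accounts for the discretization. The exact exponent for (2), the weaker hypotheses and the larger admissible steps come out of the same argument.

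Several ingredients are known, and we reprove the forms we need. Lemma 1 is the coupling of Guillin and Wang [GW]. Lemma 3 is the classical spectral gap bound [HKS, Mi]; we treat infinity in the spirit of [BBCG] and use a chain of balls, as [WZ2] also does. The Lyapunov function in Lemma 4 is standard [MSH]. Girsanov bounds for discretization errors are common in sampling [Da, CELSZ]. Comparisons on a final time window appear in [WZ1, WZ2].

## 2. Notation and standard facts

Constants $c,C>0$ may change from line to line. They never depend on time, temperature or the test function. Write $z=(x,y)$ and
$$
H(z)=U(x)+\tfrac12|y|^2,\qquad \mu_\beta(dz)\propto e^{-\beta H(z)}dz,\qquad \beta_u=1/\varepsilon_{\eta(u)},\qquad \pi_u=\mu_{\beta_u}.
$$
Integrals with no measure shown are Lebesgue integrals. For the diffusion put $a=1/2$. Then in both cases $\beta_u$ is non-decreasing and $u-\eta(u)=O(u^{-a})$ as $u\to\infty$.

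**Gibbs tails.** By (1), $c|z|^2-C\le H(z)\le C(1+|z|^2)$. For $\beta\ge1$ and $\alpha,R>0$, we have $\int_{H>R}e^{-\beta H}\le e^{-(\beta-1)R}\int e^{-H}$ and $\int e^{-\beta H}\ge e^{-\alpha\beta}\,\mathrm{vol}\{H<\alpha\}$. Hence
$$
\mu_\beta(H>R)\le C_\alpha\, e^{\alpha\beta-(\beta-1)R}. \tag{4}
$$

**The reference diffusion.** Let $P_{s,t}$ be the transition operators of
$$
dX_u=Y_u\,du,\qquad dY_u=-\big(\nabla U(X_u)+Y_u\big)\,du+\sqrt{2/\beta_u}\,dW_u. \tag{5}
$$
If $\beta_u$ equals a constant $\beta$ on $[s,t)$, then $\mu_\beta$ is invariant for $P_{s,t}$. This is the usual invariance of the Gibbs measure.

We say that a process *solves (5) with extra drift $\xi$* if $\xi_u\,du$ is added to the equation for $Y$. The process (2) solves (5) with extra drift
$$
\zeta_u=\nabla U(X_u)-\nabla U(X_{\eta(u)}),
$$
which vanishes for the diffusion. Since $\dot X=Y$, for $p\ge1$ we have
$$
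\mathbb E|\zeta_u|^{2p}\le L^{2p}\,(u-\eta(u))^{2p}\,\sup_{\tau\le u}\mathbb E|Y_\tau|^{2p}. \tag{6}
$$

**Girsanov's theorem.** Suppose that $\tilde Z$ solves (5) on $[s,t]$ with a progressively measurable extra drift $\xi$, and that $\frac12\int_s^t\beta_u|\xi_u|^2du\le A$ for a constant $A$. Then there is a random variable $D>0$ such that
$$
\mathbb E\big[D\,g(\tilde Z_t)\,\big|\,\mathcal F_s\big]=P_{s,t}g(\tilde Z_s),\qquad \mathbb E D^p\le e^{p(p-1)A/2} \tag{7}
$$
for all bounded Borel $g$ and all real $p\notin(0,1)$.

Indeed, put $\theta=\sqrt{\beta/2}\,\xi$ and $D=\exp(-\int_s^t\theta\cdot dW-\frac12\int_s^t|\theta|^2)$. Under $D\cdot\mathbb P$, the process $\tilde Z$ solves (5) with a new Brownian motion and no extra drift. Moreover, $D^p$ is a stochastic exponential of mean one multiplied by $\exp(\frac{p(p-1)}2\int_s^t|\theta|^2)$.

## 3. Four lemmas

**Lemma 1 (one unit of time).** *Let $K=P_{u,u+1}$ and let $g$ be bounded and Borel. Then $Kg$ is Lipschitz, and*
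$$
\big(Kg(z')\big)^2\le e^{C\beta_{u+1}|z-z'|^2}\,K(g^2)(z)\quad\text{for all }z,z', \tag{8}
$$
$$
|\nabla Kg|^2\le C\beta_{u+1}\big(K(g^2)-(Kg)^2\big)\quad\text{a.e.} \tag{9}
$$

*Proof.* In this proof, let $Z$ solve (5) starting from $z$ at time $u$. Let $q$ be the $\mathbb R^d$-valued cubic polynomial for which $(q,\dot q)$ equals $z'-z$ at time $u$ and $0$ at time $u+1$. Then $\tilde Z=Z+(q,\dot q)$ starts at $z'$ and ends at $Z_{u+1}$. It solves (5) with extra drift
$$
\xi=\ddot q+\dot q+\nabla U(X+q)-\nabla U(X),\qquad|\xi|\le C|z-z'|.
$$
So (7), with $A=C\beta_{u+1}|z-z'|^2$, gives
$$
Kg(z')=\mathbb E[D\,g(Z_{u+1})],\qquad \mathbb ED=1,\qquad \mathbb ED^2\le e^A.
$$
The Cauchy–Schwarz inequality gives (8). It also gives
$$
|Kg(z')-Kg(z)|^2=\operatorname{Cov}\big(D,g(Z_{u+1})\big)^2\le(e^A-1)\big(K(g^2)-(Kg)^2\big)(z).
$$
Thus $Kg$ is Lipschitz. Letting $z'\to z$ at a point of differentiability proves (9). ∎

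**Lemma 2 (cooling).** *For $s<t$, $R\ge0$ and Borel $g$ with $0\le g\le1$,*
$$
\pi_s(P_{s,t}g)\le e^{(\beta_t-\beta_s)R}\,\pi_t(g)+\pi_s(H>R).
$$

*Proof.* Put $w_u=e^{\beta_u(R-H)}$. Suppose first that $\beta$ is constant on each interval $[u_{i-1},u_i)$ of a partition $s=u_0<\dots<u_n=t$, as it is for the scheme. Invariance on each interval gives
$$
\int w_s\,P_{s,t}g-\int w_t\,g=\sum_{i=1}^n\int(w_{u_{i-1}}-w_{u_i})\,P_{u_i,t}g. \tag{10}
$$
Each difference $w_{u_{i-1}}-w_{u_i}$ is non-positive on $\{H\le R\}$ and non-negative on $\{H>R\}$. Since $0\le P_{u_i,t}g\le1$, the sum is at most $\int_{H>R}(w_s-w_t)\le\int_{H>R}w_s$. Now divide by $\int w_s$ and use $\int w_t\le e^{(\beta_t-\beta_s)R}\int w_s$.

If $\beta$ is continuous, approximate it uniformly by non-decreasing step functions with the same values at $s$ and $t$. By Gronwall's lemma, the corresponding solutions of (5) converge in $L^2$. The inequality passes to the limit for continuous $g$. It extends to Borel $g$ by density in $L^1(\pi_sP_{s,t}+\pi_t)$. ∎

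**Lemma 3 (the energy barrier).** *For $\alpha>0$, $\beta\ge2/r$ and bounded Lipschitz $g$ on $\mathbb R^{2d}$,*
$$
\operatorname{Var}_{\mu_\beta}(g)\le C_\alpha\, e^{(E_*+2\alpha)\beta}\,\mu_\beta(|\nabla g|^2).
$$

*Proof.* Fix a global minimizer $x_*$, and an open ball $B_*$ centred at $(x_*,0)$ on which $H<\alpha$. Subtract a constant from $g$ so that $\int_{B_*}g=0$. It suffices to bound $\mu_\beta(g^2)$.

*Reduction to a compact set.* Integration by parts gives
$$
\mu_\beta\big(g^2(\beta z\cdot\nabla H-2d)\big)=2\mu_\beta(g\,z\cdot\nabla g)\le\mu_\beta(g^2|z|^2)+\mu_\beta(|\nabla g|^2).
$$
By (1), $z\cdot\nabla H\ge r|z|^2-m$. Dividing by $\beta\ge2/r\ge 1$, we get $\mu_\beta\big(g^2(\frac r2|z|^2-m-2d)\big)\le\mu_\beta(|\nabla g|^2)$. With $k=m+2d+1$ and $S=\{r|z|^2\le2k\}$, this yields
$$
\mu_\beta(g^2)\le k\,\mu_\beta(g^2\mathbf 1_S)+\mu_\beta(|\nabla g|^2). \tag{11}
$$

*Paths to the minimum.* For $z=(x,y)$, let $O_z$ be the connected component of $z$ in the open set $\{H<H(z)+E_*+\alpha\}$. We claim that $B_*\subset O_z$.

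The segment from $z$ to $(x,0)$ lies in $O_z$. The component of $x$ in $\{U<U(x)+\alpha\}$ is bounded and open, and $U=U(x)+\alpha$ on its boundary. It therefore contains a local minimizer $x'$ with $U(x')\le U(x)$, and $(x',0)\in O_z$. By the definition of $E_*$, a path joins $x'$ to $x_*$ inside $\{U<U(x')+E_*+\alpha\}$. Hence $(x_*,0)\in O_z$, and the claim follows.

*A chain of balls.* Choose an open ball $B_z\subset O_z$ around $z$ on which $H>H(z)-\alpha$. Join $B_*$ to $B_z$ by a finite chain of overlapping open balls in $O_z$. The ordinary Poincaré inequality on a ball gives $\int_{B_*}g^2\le C\int_{B_*}|\nabla g|^2$. For overlapping balls $B,B'$, it also gives
$$
\int_{B'}g^2\le C\int_Bg^2+C\int_{B'}|\nabla g|^2,
$$
by comparing $g$ on $B\cap B'$ with its mean over $B'$. Following the chain, we get $\int_{B_z}g^2\le C_z\int_{O_z}|\nabla g|^2$. The bounds on $H$ in $B_z$ and in $O_z$ turn this into
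$$
\mu_\beta(g^2\mathbf 1_{B_z})\le C_z\,e^{(E_*+2\alpha)\beta}\,\mu_\beta(|\nabla g|^2).
$$
Cover $S$ by finitely many balls $B_z$ and apply (11). ∎

**Lemma 4 (moments).** *The process (2) satisfies $\sup_{u\ge0}\mathbb E|Z_u|^{2p}<\infty$ for every $p\ge2$.*

*Proof.* The function $V=1+U(x)+\frac14|y|^2+\frac14|x+y|^2$ is comparable to $1+|z|^2$. By Itô's formula and (1), the drift of $V(Z_u)$ is
$$
-\tfrac12|Y|^2-\tfrac12X\cdot\nabla U(X)+\big(Y+\tfrac12X\big)\cdot\zeta+d/\beta_u\ \le\ -cV+C+C|\zeta|^2 .
$$
Its quadratic variation grows at rate $(2/\beta_u)|Y+\frac12X|^2\le CV$.

The function $M(u)=\mathbb E[V(Z_u)^p]$ is locally bounded for every $p$, because the coefficients of (2) have linear growth. Itô's formula for $V^p$ and Young's inequality now give
$$
M'(u)\le-cM(u)+C+C\,\mathbb E|\zeta_u|^{2p}\quad\text{for a.e. }u.
$$
By (6), there is $u_0$ such that the last term is at most $\frac c2\sup_{[0,u]}M$ for all $u\ge u_0$. Hence, for $u_0\le u\le T$,
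$$
M(u)\le M(u_0)+C/c+\tfrac12\sup_{[0,T]}M.
$$
It follows that $\sup_{[0,T]}M\le2\sup_{[0,u_0]}M+2C/c$ for every $T$. ∎

## 4. Proof of the upper bound

This section completes the proof of (3) in both cases. Fix $b,\kappa>0$ such that
$$
E_*/E+4\kappa<b<\min(1,2a)-3\kappa.
$$
Throughout, $t$ is large. Set
$$
N=\lceil t^b\rceil,\qquad s=t-N,\qquad R=t^{3\kappa},\qquad f(x,y)=\mathbf 1_{\{U(x)>\delta\}},\qquad f_u=P_{u,t}f\in[0,1].
$$
Uniformly in $u\in[s,t]$, we have $\beta_u=E^{-1}\log t+O(t^{b-1})$. Together with (4), this gives
$$
(\beta_t-\beta_s)R\le1,\qquad\pi_u(H>R)\le e^{-R}. \tag{12}
$$
By Lemma 2, and (4) with $\alpha$ arbitrarily small, the mean $\bar f=\pi_s(f_s)$ satisfies
$$
\bar f\le e\,\pi_t(H>\delta)+e^{-R}\le t^{-\delta/E+o(1)}. \tag{13}
$$
This is the desired bound for the reference diffusion started from $\pi_s$ at time $s$. Steps 1 and 2 show that the starting point hardly matters. Step 3 returns to the process (2).

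**Step 1: the variance decays.** Let $K=P_{u,u+1}$ with $s\le u\le t-1$. Let $g$ be bounded and Borel, and put $\Gamma=K(g^2)-(Kg)^2$. Lemma 3 with $2\alpha=\kappa E$, followed by (9), gives
$$
\operatorname{Var}_{\pi_u}(Kg)\le C\,t^{E_*/E+\kappa}(\log t)\,\pi_u(\Gamma)\le\frac N{2R}\,\pi_u(\Gamma).
$$
The law of total variance reads $\operatorname{Var}_{\pi_uK}(g)=\operatorname{Var}_{\pi_u}(Kg)+\pi_u(\Gamma)$. Since $R\le N$, we have $1+2R/N\ge e^{R/N}$, and so
$$
\operatorname{Var}_{\pi_u}(Kg)\le e^{-R/N}\operatorname{Var}_{\pi_uK}(g). \tag{14}
$$

For $u=s,s+1,\dots,t-1$, let $v_u$ be the variance of $f_{u+1}$ under $\pi_uP_{u,u+1}$. For $u\le t-2$, apply Lemma 2 on $[u,u+1]$ to the function $(f_{u+1}-\pi_{u+1}(f_{u+1}))^2$, and then apply (14) at time $u+1$:
$$
v_u\le e^{(\beta_{u+1}-\beta_u)R}\operatorname{Var}_{\pi_{u+1}}(f_{u+1})+e^{-R}\le e^{(\beta_{u+1}-\beta_u)R}\,e^{-R/N}\,v_{u+1}+e^{-R}.
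$$
The factors $e^{(\beta_{u+1}-\beta_u)R}$ are at least $1$, and by (12) their product is at most $e$. Iterating $N-1$ times from $v_{t-1}\le1$, we obtain
$$
v_s\le CNe^{-R}. \tag{15}
$$

**Step 2: $f_s$ is nearly constant on a large ball.** Let $B=\{|z|\le t^\kappa\}$. By (4), $\pi_s(B)\ge\pi_s(H\le1)\ge\frac12$. Apply (8) with $K=P_{s,s+1}$ and $g=f_{s+1}-\bar f$, noting that $Kg=f_s-\bar f$ and $\pi_s(K(g^2))=v_s$. Integrating over $z\in B$ against $\pi_s$ gives, for every $z'\in B$,
$$
\big(f_s(z')-\bar f\big)^2\le2\,e^{Ct^{2\kappa}\log t}\,v_s .
$$
Since $t^{2\kappa}\log t=o(R)$, (15) yields
$$
\sup_B|f_s-\bar f|\le e^{-R/4}. \tag{16}
$$

**Step 3: return to the process (2).** Put $I_u=\frac12\int_s^u\beta_\tau|\zeta_\tau|^2d\tau$. By (6), Lemma 4 and Minkowski's inequality,
$$
\|I_t\|_{L^p}\le C_p\,t^{b-2a}\log t\qquad\text{for every }p\ge2.
$$
Let $G=\{Z_s\in B,\ I_t\le1\}$. Since $b<2a$, Markov's inequality and Lemma 4 show that $\mathbb P(G^c)=O(t^{-n})$ for every $n$.

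Let $\tilde Z$ solve (5) on $[s,t]$ from $\tilde Z_s=Z_s$, with the same Brownian motion and with extra drift $\zeta_u\mathbf 1_{\{I_u\le1\}}$. Then (7) holds with $A=1$. On $G$ we have $\tilde Z=Z$, by Gronwall's lemma applied to each path. So the event $F=\{Z_s\in B,\ U(\tilde X_t)>\delta\}$ satisfies
$$
\big|\mathbb P(U(X_t)>\delta)-\mathbb P(F)\big|\le\mathbb P(G^c),\qquad\mathbb E[D\mathbf 1_F]=\mathbb E\big[\mathbf 1_B(Z_s)f_s(Z_s)\big]. \tag{17}
$$
By (13) and (16), $\mathbb E[D\mathbf 1_F]\le t^{-\delta/E+o(1)}$. For any fixed $p>1$, Hölder's inequality and (7) give
$$
\mathbb P(F)\le\big(\mathbb E[D\mathbf 1_F]\big)^{1-1/p}\big(\mathbb ED^{1-p}\big)^{1/p}\le C_p\,t^{-(1-1/p)\delta/E+o(1)}.
$$
As $p$ is arbitrary, (17) gives $\mathbb P(U(X_t)>\delta)\le t^{-\delta/E+o(1)}$. ∎

## 5. Proof of the lower bound

This part is not needed for (3).

When $R=0$ in (10), every term of the sum is non-negative. With the same approximation as in Lemma 2, this shows that
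$$
\int f_s\,e^{-\beta_sH}\ge\int f\,e^{-\beta_tH}.
$$
For each $\alpha>0$, the set $\{U>\delta,\ H<\delta+\alpha\}$ is open and nonempty. Also $\int e^{-\beta_sH}\le\int e^{-H}$. Hence $\bar f\ge c_\alpha e^{-(\delta+\alpha)\beta_t}$, and so $\bar f\ge t^{-\delta/E+o(1)}$.

Since $\mathbb P(Z_s\in B)\to1$, (16) and (17) give $\mathbb E[D\mathbf 1_F]\ge t^{-\delta/E+o(1)}$. By Hölder's inequality and (7),
$$
\mathbb E[D\mathbf 1_F]\le C_p\,\mathbb P(F)^{1-1/p}\qquad\text{for every }p>1.
$$
As $p$ is arbitrary, (17) gives $\mathbb P(U(X_t)>\delta)\ge t^{-\delta/E+o(1)}$. The theorem is proved. ∎
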